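# The percolation threshold of geometrical clusters in the two-dimensional random-field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study domains of parallel spins in the square-lattice Ising model with Gaussian random fields of strength $\Delta$. Let $H_p(T,\Delta)$ be the homogeneous field above which the plus spins percolate. Ground-state simulations suggested a law $H_p\sim(\Delta-\Delta_c)^\phi$ with $\Delta_c\approx1.65$, and a critical phase at $H=0$ for $\Delta\le\Delta_c$. We prove that $H_p>0$ for every $T\ge0$ and $\Delta>0$, and that zero-field geometrical correlations decay exponentially. Our main result is that a power law does hold at the Onsager temperature, with $\Delta_c=0$ and an exact exponent: $H_p(T_c,\Delta)=\Delta^{20/7+o(1)}$.

## I. Introduction

The random-field Ising model (RFIM) is the standard example of a ferromagnet whose disorder acts directly on the spins. In two dimensions arbitrarily weak disorder destroys the ordered phase, as predicted by Imry and Ma [2] and proved by Aizenman and Wehr [3]. Ding and Xia [4] and Aizenman, Harel and Peled [5] showed that boundary conditions are forgotten exponentially fast. At the critical temperature $T_c$ of the pure model, Ding, Huang and Xia [6] found that this happens on the length scale $\ell=\Delta^{-8/7}$.

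These results do not determine the size of the geometrical clusters, the connected domains of parallel spins. Seppälä and Alava [7] computed ground states and reported that the threshold field vanishes as $(\Delta-\Delta_c)^\phi$, with $\Delta_c\approx1.65$ and $\phi\approx2.05$. Környei and Iglói [1] reported algebraic geometrical correlations for $\Delta\le\Delta_c$ and related the singularity at $\Delta_c$ to tricritical percolation. Larger simulations by Stevenson and Weigel [8] gave little evidence for a zero-field transition. For the pure model above $T_c$, Higuchi [9] proved that the threshold field is positive and the transition sharp; see also [10]. At $T_c$ the pure clusters are those of tricritical percolation [11].

In this paper we first exclude a zero-field transition at every temperature and disorder strength. We then determine how the threshold vanishes at the point $(T_c,\Delta=0)$, which is the main result.

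Magnetic scaling alone would suggest $H_p\sim\ell^{-15/8}=\Delta^{15/7}$. The true threshold is much smaller. At $H=0$ the only obstacle to criticality is that domains touching diagonally are not connected. A block of size $\ell$ contains a large-scale diagonal contact with probability about $\ell^{2-21/8}$, where $21/8$ is the Ising four-arm exponent. A field $H$ changes the block with probability about $H\ell^{15/8}$. The two effects balance at $H=\ell^{-5/2}=\Delta^{20/7}$. We prove this by a differential inequality of Aizenman–Grimmett type [12] whose constant is sharp up to $\ell^{o(1)}$.

Section II contains the model, the method and the published results that we use. The theorems are stated and proved in Sec. III and discussed in Sec. IV.

## II. Model, method and known results

The Hamiltonian is
$$
\mathcal H=-\sum_{\langle xy\rangle}\sigma_x\sigma_y-\sum_x(h_x+H)\sigma_x ,
$$
where the $h_x$ are independent centred Gaussians of variance $\Delta^2$. We write $\langle\cdot\rangle$ for the thermal average, which is the ground state at $T=0$. We write $\mathbb E$ for the disorder average and $\mathbb P$ for the averaged law of the spins. By the FKG and Harris inequalities, $\mathbb P$ is positively associated.

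Geometrical clusters use nearest-neighbour paths. The function $G(r)$ is the probability that two given sites at distance $r$ belong to the same cluster. The threshold $H_p$ is the infimum of the fields at which an infinite plus cluster exists.

Let $B_n=[-n,n]^2$, and let $\langle\cdot\rangle_n^\pm$ be the state in $B_n$ with $\pm$ boundary spins. Put
$$m(n)=\tfrac12\mathbb E\big[\langle\sigma_0\rangle_n^+-\langle\sigma_0\rangle_n^-\big].$$
We omit integer parts in radii.

**Method.** Add a vertex at the centre of each face and join it to the four corners. This gives a triangulation $\mathbb T$. Colour the new vertices independently, plus with probability $s$, and include this average in $\langle\cdot\rangle$. At $s=0$ the plus clusters are the geometrical ones. At $(H,s)=(0,\frac12)$ the law is invariant under colour reversal.

On the $L\times L$ torus, let $F\in\{0,1,2\}$ be the dimension of the homology subspace spanned by plus cycles of $\mathbb T$. By planar duality, the plus and minus subspaces are orthogonal complements for the intersection form. Hence
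$$
\mathbb E\langle F\rangle=1\qquad\text{at }(H,s)=(0,\tfrac12).\tag{1}
$$
We shall compare
$$
D_H=L^{-2}\partial_H\mathbb E\langle F\rangle,\qquad D_s=L^{-2}\partial_s\mathbb E\langle F\rangle .
$$

Call a box or a face centre *pivotal* if colouring it plus rather than minus increases $F$. Russo's formula expresses $D_s$ as the mean of this increase for one face.

A box is pivotal exactly when there are a plus path and a minus path outside it whose four ends alternate around it. Indeed, pivotality means that a plus cycle, with the box plus, and a minus cycle, with the box minus, have nonzero intersection number. Decomposing both cycles into excursions from the box gives the two paths.

**Known results.**

**(K1)** [5, Theorem 1.1]. For $T\ge0$ and $\Delta>0$, $m(n)\le Ce^{-cn}$, uniformly in $H$. In particular the infinite-volume state is unique.

**(K2)** [6, Theorem 1.1]. For $T=T_c$, $H=0$ and $n\ge\ell=\Delta^{-8/7}$, we have $m(n)\le Cn^{-1/8}e^{-cn/\ell}$ with absolute constants.

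**(K3)** [13]. On a finite ferromagnetic graph, the difference between the magnetizations of a site under plus and minus boundary conditions is largest at zero external field. Also, $\operatorname{Cov}(\sigma_x,\sigma_y)$ in any field is at most $\langle\sigma_x\sigma_y\rangle$ in zero field.

**(K4)** [14]. Consider a positively associated bond percolation on $\mathbb Z^2$ with the lattice symmetries. The probability of crossing a rectangle the long way is at least a homeomorphic function of the probability of crossing it the short way. The function depends only on the aspect ratio.

Let $a(n)$ be the probability of a path from $B_n$ to $\partial B_{2n}$, and $b(n)$ that of a circuit around $B_n$ in $B_{2n}\setminus B_n$. The square-root trick and positive association then give
$$
b(n)\ge\psi(a(n))\tag{2}
$$
for a universal increasing homeomorphism $\psi$ of $[0,1]$. Unless stated otherwise, $a$ and $b$ refer to nearest-neighbour plus paths under $\mathbb P$.

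**(K5)** [15]. For an event of probability $P$ depending on $k$ independent variables, some variable is undecided by the others, in the sense that changing it can change the outcome, with probability at least $cP(1-P)k^{-1}\log k$.

**(K6)** [16]. In the pure critical model, denoted by $\langle\cdot\rangle_c$, the two-point function is of order $|x|^{-1/4}$. The magnetization at the centre of $B_n$ with plus boundary spins is of order $n^{-1/8}$. Open and dual Fortuin–Kasteleyn (FK) crossings of rectangles of fixed shape have probability bounded below, uniformly in the boundary conditions.

Consequently a spin circuit of prescribed sign in an annular region of fixed shape has probability bounded below for all boundary spins. It suffices to have an open FK circuit, shielded by dual circuits, whose cluster gets that sign.

**(K7)** [17]. Let $\pi(n,N)$ be the pure critical probability of four nearest-neighbour arms of alternating signs from $B_n$ to $\partial B_N$. The alternating four-arm exponent is $21/8$. That is, there is $n_0$ such that for every $\delta>0$ and $N>n\ge n_0$,
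$$
c_\delta(n/N)^{21/8+\delta}\le\pi(n,N)\le C_\delta(n/N)^{21/8-\delta}.\tag{3}
$$

We also need *weak arms*, meaning four alternating arms in $\mathbb T$ for some colouring of the faces. Their probability $\pi^*$ obeys the same upper bound, for the following reason.

By [18], the large interfaces converge to the disjoint simple loops of $\mathrm{CLE}_3$, however the diagonal contacts are resolved. The two extreme resolutions are bordered by nearest-neighbour plus and minus paths respectively. So for fixed large $K$,
$$\limsup_n\pi^*(n,Kn)\le C\limsup_n\pi(2n,Kn/2).$$
Multiplying over successive annuli with Lemma 3(a) below gives the bound.

## III. Results

**Theorem 1.** For every $T\ge0$ and $\Delta>0$ we have $H_p(T,\Delta)>0$. For every $H<H_p$ the mass of the plus cluster of the origin has an exponential tail. In particular $G(r)\le Ce^{-cr}$ at $H=0$.

**Theorem 2.**
$$
\lim_{\Delta\downarrow0}\frac{\log H_p(T_c,\Delta)}{\log\Delta}=\frac{20}{7}.
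$$

### A. Response to local changes

Let $F_n^\pm$ be $F$ with every vertex of $B_n$ recoloured $\pm$. Define
$$
p(n)=\mathbb E\langle F_n^+-F_n^-\rangle,
$$
$$
\iota(n)=\langle F_n^+\mid +\text{ on }B_n\rangle-\langle F_n^-\mid -\text{ on }B_n\rangle,\qquad I(n)=\mathbb E\,\iota(n).
$$
Conditioning means freezing the spins, so it also makes sense at $T=0$.

Both $p$ and $\iota$ increase with $n$, and $\langle F_n^+-F_n^-\rangle\le\iota(n)$. We shall repeatedly use that **$\iota(n)$ does not depend on the fields in $B_n$**.

Let $\mathcal C^\pm$ be the event that $B_{2n}\setminus B_n$ contains a nearest-neighbour circuit of sign $\pm$ around $B_n$. Put $\kappa(n)=\min_\pm\mathbb E\langle 1_{\mathcal C^\pm}\rangle_{3n}^\mp$.

**Lemma 1.** For bounded $H$, $n\ge2$ and $L\ge10n$:

- (a) $cI(0)\le D_H\le CI(0)$;
- (b) $\kappa(n)I(n)\le Cn^2I(0)$;
- (c) $I(0)\le p(n)+Cn\,m(n/2)\,I(2n)$;
- (d) $p(n)\le C_nD_s$ if $\frac14\le s\le\frac12$.

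The constants do not depend on $L$ or $s$. At $T=T_c$ they are also uniform in $\Delta\le1$.

*Proof.* (a) We have $\langle F\rangle=\langle F\mid\sigma_0=-\rangle+q\,\iota(0)$, where
$$q=\big(1+e^{-2(h_0+H+v)/T}\big)^{-1}.$$
The cavity field $v\in[-4,4]$ does not depend on $h_0$. At $T=0$, $q$ is a step function. Average $q$ over $h_0$ and differentiate in the mean of $h_0$. The result is bounded above and below by positive constants.

(b) Put $f=\langle F\rangle$, $f^+=\langle F_n^+\mid+\text{ on }B_n\rangle$ and $c^+=\langle1_{\mathcal C^+}\rangle_{3n}^-$.

On $\mathcal C^+$, the value of $F$ does not depend on the colours inside the innermost plus circuit. Conditioning on that circuit and using monotonicity gives
$$\operatorname{Cov}(F,1_{\mathcal C^+})\ge c^+(f^+-f),$$
where $\operatorname{Cov}$ is the thermal covariance.

As in Newman's covariance bound [19], $\frac12\sum_{y\in B_{2n}}\sigma_y-1_{\mathcal C^+}$ is increasing. So FKG bounds the left side by $\frac12\sum_y\operatorname{Cov}(F,\sigma_y)$, whose disorder average is at most $|B_{2n}|I(0)$.

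Harris' inequality gives $\mathbb E[c^+f^+]\ge\mathbb Ec^+\,\mathbb Ef^+$. Now reveal the fields in $B_{3n}$ one at a time. The martingale increments of $c^+$ are bounded by one, and those of $f$ have mean absolute value at most $I(0)$. Hence
$$\mathbb E[c^+f]\le\mathbb Ec^+\,\mathbb Ef+|B_{3n}|I(0).$$
Together these bounds give $\mathbb Ec^+\,\mathbb E(f^+-f)\le Cn^2I(0)$. Add the analogous inequality for the minus sign.

(c) Start from
$$\iota(0)\le\langle F_n^+\mid\sigma_0=+\rangle-\langle F_n^-\mid\sigma_0=-\rangle.$$
Removing either conditioning changes the law on $\partial B_n$ by at most $\sum_{y\in\partial B_n}m_y$ in total variation. Here $m_y$ is the quenched boundary influence on $y$ in $y+B_{n/2}$.

As the spins on $\partial B_n$ vary, the conditional mean of $F_n^\pm$ varies by at most $\iota(n)\le\iota(2n)$. The $m_y$ depend only on fields in $B_{2n}$, so they are independent of $\iota(2n)$. Averaging proves (c).

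(d) Suppose that $B_n$ is pivotal. We claim that some face touching $B_n$ becomes pivotal after a suitable recolouring of these faces and of the sites in $B_n$.

If not, $F$ is independent of those faces for all such recolourings. Consider a site two of whose consecutive neighbours have the same sign. When its four faces are plus, its plus neighbours are connected without it. Flipping this site therefore cannot change $F$.

Start with all sites of $B_n$ plus and flip them in the following order:

1. the sites outside the top row and right column, row by row from the bottom left;
2. the top right corner;
3. the remaining top row from right to left, and the remaining right column from top to bottom.

When a site is flipped, two of its consecutive neighbours agree. So $F$ never changes, which contradicts pivotality and proves the claim.

The recolouring preserves the spins on $\partial B_{n+1}$. Given these spins, the exterior law depends only on exterior fields. Every colouring of $B_{n+1}$ has thermal probability at least a function of the fields in $B_{n+1}$ with mean at least $c_n>0$. At $T=0$, take fields strong enough to force it. Summing over the finitely many colourings proves (d). ∎

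### B. Geometrical correlations at zero field

Let $u(n)$ be the probability under $\mathbb E\langle\cdot\rangle_{3n}^+$ that a nearest-neighbour plus path joins $B_n$ to $\partial B_{2n}$. Define $u^*(n)$ with minus boundary spins and minus paths that may use diagonals. Both quantities are continuous in $H$. Changing the boundary spins changes either by at most $Cn^2m(n)$.

For mutually separated boxes, the probability that all the corresponding crossings occur is at most the product of these worst-case probabilities. This follows from monotonicity, the Markov property and independence of the fields. Counting lattice animals therefore gives an absolute $\varepsilon_0>0$ such that:

- if $u(n)<\varepsilon_0$ for some $n$, the plus cluster mass has an exponential tail;
- if $u^*(n)<\varepsilon_0$ for some $n$, plus spins percolate.

**Lemma 2.** Fix $H$ and $s=0$. If $\mathbb E\langle F\rangle\le1$ for infinitely many $L\in20\mathbb N$, the plus cluster mass has an exponential tail at every $H'<H$. If $\mathbb E\langle F\rangle\ge1$ for infinitely many such $L$, then $H_p\le H$.

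*Proof.* We use a sharp threshold on the torus, as in [20]. Generate the spins by coupling from the past for heat-bath dynamics. Attach to each site its field and its update variables. At $T=0$ the fields suffice.

Changing the variables at one site keeps the configuration between those obtained by freezing that site to minus and to plus. Let $P$ be the probability of $\{F\ge1\}$ or of $\{F=2\}$. Then (K5) and Lemma 1(a), applied to this event, give
$$\partial_HP\ge cP(1-P)\log L.$$

Put $n=L/20$. In the first case $\mathbb P(F=2)\le\frac12$ at $H$, so $\mathbb P(F=2)\to0$ at $H'<H$. A bounded number of overlapping plus circuits at scale $n$ forces $F=2$. Positive association and (K1) thus give $b(n)\to0$. By (2), $a(n)\to0$, and so $u(n)\to0$.

In the second case $\mathbb P(F\ge1)\to1$ at every $H'>H$. A noncontractible cycle crosses one of a bounded number of annuli at scale $n$. The square-root trick gives $a(n)\to1$. Hence $b(n)\to1$ and $u^*(n)\to0$. ∎

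*Proof of Theorem 1.* For any $H$, one of the two cases of Lemma 2 occurs, and the second is impossible when $H<H_p$. This proves the exponential tail below $H_p$.

It remains to prove $H_p>0$. If $u(n)<\varepsilon_0$ at $H=0$ for some $n$, this follows by continuity.

Otherwise (K1), (2) and spin-flip symmetry give $\kappa(n)\ge\kappa_0>0$ at $H=0$ for all large $n$. Fix $n$ so large that $n^3m(n/2)/\kappa_0$ is sufficiently small, uniformly in $H$. By continuity, $\kappa(2n)\ge\kappa_0/2$ for small $H$.

Parts (b) and (c) of Lemma 1 give $I(0)\le2p(n)$. Parts (a) and (d) then give $D_H\le CD_s$ for small $H$ and $s\in[\frac14,\frac12]$, uniformly in large $L$.

For some $H_0>0$, therefore, $\mathbb E\langle F\rangle$ does not increase along the segment from $(0,\frac12)$ to $(H_0,\frac14)$. By (1) and monotonicity in $s$, it is at most one at $(H_0,0)$. Lemma 2 gives $H_p\ge H_0$. ∎

### C. Mixing and disorder at the critical temperature

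From now on $T=T_c$. Fix a small $\delta\in(0,\frac1{100})$, take $\Delta$ sufficiently small, and set
$$
R=\ell^{1+\delta},\qquad 0\le H\le\ell^{-2},\qquad 0\le s\le\tfrac12,\qquad L\ge100R.
$$
Constants in exponents, such as $C$ in $\ell^{C\delta}$, are absolute. Other constants may depend on $\delta$. The symbol $\omega$ denotes a quantity that is $O(\ell^{-K})$ for every $K$, uniformly in $H,s,L$.

In a box of radius at most $10R$, the Gaussian density $\rho$ that shifts the mean field from $0$ to $H$ satisfies
$$
\mathbb E\rho^2=\exp(H^2|B|/\Delta^2)=1+O(\ell^{-1/4+2\delta}).\tag{4}
$$
Cauchy–Schwarz and (K2) give $m(R)=\omega$.

**Lemma 3.** The following hold for arbitrary external fields and boundary spins.

- (a) The conditional laws in $B_n$, given any two configurations outside $B_{2n}$, agree up to an absolute factor.
- (b) For $V=B_{2R}$ and $2\le r\le R$, there is a deterministic family $\mathcal B$ of rectangles with sides at most $r$ such that, for every function $g$,
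$$
\operatorname{Var}_Vg\le C(R/r)^C\,|\mathcal B|^{-1}\sum_{b\in\mathcal B}\langle\operatorname{Var}_b g\rangle_V .
$$
Here $\operatorname{Var}_b$ is the variance given the spins outside $b$.
- (c) Let $M=\sum_{x\in B_R}\sigma_x$. If $A$ has probability $q$ in $V$ and $\bar q=\min(q,1-q)$, then
$$
\operatorname{Cov}_V(1_A,M)\le CR^{15/8}\,\bar q\sqrt{\log(1/\bar q)} .
$$

*Proof.* Let $S_1,S_2$ be either the two regions in (a), or the two end thirds of a rectangle of bounded aspect ratio. Let $Z(\xi_1,\xi_2)$ be the partition function between them, and put
$$\Theta=\log\frac{Z_{++}Z_{--}}{Z_{+-}Z_{-+}}.$$

Contract $S_1$ to one spin. Choose the field on it so that its magnetizations, with $S_2$ plus and minus, are $\pm\tanh(\Theta/4)$. By (K3), $\tanh(\Theta/4)$ is at most the zero-field FK probability of a connection between the wired sets. By (K6) this is at most $1-c$. Hence $\Theta\le C$.

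By FKG, $\log Z(+,\cdot)-\log Z(\xi_1,\cdot)$ and $\log Z(\xi_1,\cdot)-\log Z(-,\cdot)$ are increasing. Their oscillations add up to $\Theta$. Every cross ratio of $Z$ is therefore at most $e^{2\Theta}$. So the joint law on $S_1,S_2$ is within an absolute factor of the product of its marginals. This proves (a).

For (b) we follow the recursion of Lubetzky and Sly [21]. The comparison just proved bounds the maximal correlation between the end thirds by $1-c$. Let $V_1,V_2$ be the complements of these thirds in a rectangle $V'$. The two conditional expectations are projections whose sum has norm at most $2-c$ on centred functions. Thus
$$c\operatorname{Var}_{V'}g\le\langle\operatorname{Var}_{V_1}g+\operatorname{Var}_{V_2}g\rangle_{V'}.$$
Iterate $O(1+\log(R/r))$ times, always splitting the longer side.

For (c), (K3) and (K6) give $\operatorname{Var}_VM\le CR^{15/4}$ in every field. Integrating twice in an added field shows that $M-\langle M\rangle_V$ is sub-Gaussian with this variance. Apply Jensen's inequality conditionally on $A$ or on its complement. ∎

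The next lemma removes the disorder from boxes smaller than $\ell$. It uses the chaos expansion familiar from [22] and [6]. We need part (b) in a form that applies to very rare events.

**Lemma 4.** Let $n\le100\ell^{1-\delta}$. Let $\langle\cdot\rangle_0$ be the state with $h_x+H$ replaced by zero in $B_n$.

- (a) Let $\Phi$ be a function of two independent thermal copies, with $\langle\Phi^2\rangle_0\le C$. For fixed $\gamma>0$ and any fields outside $B_n$, the probability that $|\langle\Phi\rangle-\langle\Phi\rangle_0|>\gamma$ is $\omega$.
- (b) Let $\Phi\ge0$ be a function of one copy. Suppose $\langle\Phi\rangle\le U$ for all fields in $B_n$, where $U$ depends only on the other fields. Then
$$
\tfrac14\mathbb E\langle\Phi\rangle_0-\omega\,\mathbb EU\le\mathbb E\langle\Phi\rangle\le4\,\mathbb E\langle\Phi\rangle_0+\omega\,\mathbb EU .
$$

In both parts $\Phi$ may involve auxiliary randomness, but not the fields in $B_n$.

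*Proof.* Let $Q=\sum_{x\in B_n}\sigma_x\sigma'_x$ be the overlap of two copies. We first show that, for small $|\lambda|n^{7/4}$,
$$
\langle e^{\lambda Q}\rangle_0=1+O(|\lambda|n^{7/4}).\tag{5}
$$
Expand the left side as
$$(\cosh\lambda)^{|B_n|}\sum_{A\subset B_n}(\tanh\lambda)^{|A|}\langle\sigma_A\rangle_0^2.$$
The Griffiths–Ginibre inequalities and (K6) give $\langle\sigma_A\rangle_0^2\le\prod_{x\in A}Cd_x^{-1/4}$. Here $d_x$ is the distance from $x$ to the other points of $A$ or to the complement of $B_n$.

For $|A|=k$, let each point choose its nearest point or the boundary, breaking ties by a fixed order on pairs. There are at most $k^k$ such maps, and their only cycles have length two. Summing over a leaf, or over a point attached to the boundary, costs $Cn^{7/4}$. Summing over a two-cycle costs $Cn^{7/2}$. After division by $k!$, the $k$-th term is at most $(C|\lambda|n^{7/4})^k$. This proves (5).

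First take the mean field in $B_n$ to be zero. Put $\epsilon=\Delta/T_c$ and
$$
W=\exp\Big(T_c^{-1}\sum_{B_n}h_x\sigma_x-\tfrac12\epsilon^2|B_n|\Big),\qquad Y_\Phi=\langle\Phi WW'\rangle_0 .
$$
Then $\langle\Phi\rangle=Y_\Phi/Y_1$. Averaging over the fields in $B_n$ gives $\mathbb EY_\Phi=\langle\Phi e^{\epsilon^2Q}\rangle_0$.

Let tildes denote a second pair of copies. Gaussian hypercontractivity gives, for $k\ge2$,
$$
\|Y_\Phi-\mathbb EY_\Phi\|_k^2\le\Big\langle\Phi\tilde\Phi\,e^{\epsilon^2(Q+\tilde Q)}\big(e^{(k-1)\epsilon^2(\sigma+\sigma')\cdot(\tilde\sigma+\tilde\sigma')}-1\big)\Big\rangle_0 ,
$$
where the scalar product runs over $B_n$. It is a sum of four overlaps, and $\epsilon^2n^{7/4}\le C\ell^{-7\delta/4}$.

Hölder's inequality and (5) therefore give $\|Y_\Phi-\langle\Phi\rangle_0\|_k\le C_k\ell^{-c\delta}$, with $c$ independent of $k$. Markov's inequality for large $k$ proves (a) at mean zero, and (4) extends it to mean $H$.

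For (b), put $Z=\langle W\rangle_0=\sqrt{Y_1}$, and let $\rho$ be the shift density in $B_n$. Under the mean-zero law, $Z$ and $\rho$ have bounded second moments. They lie in $[\frac12,2]$ except on an event of probability $\omega$. These statements are uniform in the exterior fields.

We must compare the averages of $(\rho/Z)\langle\Phi W\rangle_0$ and $\langle\Phi W\rangle_0$. The second equals $\mathbb E\langle\Phi\rangle_0$, since $\mathbb EW=1$. Off the exceptional event the two integrands differ by at most a factor four. On it they are bounded by $\rho U$ and $ZU$. Cauchy–Schwarz in the interior fields proves (b). ∎

**Lemma 5.** For $n\le3R$ we have $I(n)\le CR^2D_H$.

*Proof.* By Lemma 1(a),(b) and monotonicity, it suffices to show $\kappa(3R)\ge c$. By (4), we may take $H=0$. Put $n=3R$ and $r=\ell^{1-\delta}$.

Apply Lemma 4(b) with $U=1$, then Lemma 3(a) and the weak-arm bound. The probability that some face in $B_{4n}$ has weak arms to distance $r$ is at most
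$$CR^2r^{-21/8+\delta}+\omega=o(1).$$

At $s=\frac12$, symmetry and duality show that a square is crossed by plus in $\mathbb T$ with probability $\frac12$. Hence a plus path in $\mathbb T$ joins $B_{n/2}$ to $\partial B_{4n}$ with probability at least $c$.

Turn the faces in $B_{3n}\setminus B_{2n/3}$ to minus, one at a time. A step that destroys the connection produces weak arms at that face. So $a(n)\ge c-o(1)$. Now (2), spin-flip symmetry and $m(n)=\omega$ give $\kappa(n)\ge c$. ∎

In particular, every error $\omega I(n)$ with $n\le3R$ is of the form $\omega D_H$.

### D. Response to the homogeneous field

**Proposition 6.** For $\ell^{1-2\delta}\le r\le2\ell^{1-\delta}$,
$$
I(r)\le Cr^{1/8}D_H,\qquad D_H\le\ell^{-1/8+C\delta}p(r).\tag{6}
$$

*Proof of the first inequality.* We use the extended spins of [5]. An edge whose endpoints agree takes their common value with probability $1-e^{-2/T}$. All other edges take the value zero. This extended model satisfies FKG and the Markov property.

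Take two independent copies $\bar\sigma,\bar\sigma'$. Let $\mathcal D$ be the set of sites and edges where they differ, and let $\mathcal D^+$ be the set where $\bar\sigma>\bar\sigma'$. The sign of $\bar\sigma-\bar\sigma'$ is constant on each component of $\mathcal D$. Exchanging the copies on a component preserves their joint law, in any field [5, Proposition 3.2].

With $F$ averaged over the face colours,
$$
\operatorname{Cov}(F,\sigma_x)=2\big\langle(F(\sigma)-F(\sigma'))\,1_{x\in\mathcal D^+}\big\rangle .
$$
Condition on the component of $x$ in $\mathcal D^+$ and on both copies there. Outside it the copies are exchangeable, and on it $\sigma\ge\sigma'$. So the conditional mean of $F(\sigma)-F(\sigma')$ is nonnegative. We may therefore restrict the average to any event determined by this component.

For $x\in B_{r/2}$, let $E_x$ be the event that $x$ is connected in $\mathcal D^+$ to a $\mathcal D^+$ circuit around $B_r$ in $B_{2r}\setminus B_r$. This event is also determined by the innermost such circuit and its interior. Outside that circuit the first copy has plus boundary spins and the second has minus boundary spins. Hence
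$$
\operatorname{Cov}(F,\sigma_x)\ge2\langle1_{E_x}\rangle\,\iota(r).\tag{7}
$$

We now estimate $E_x$ in the pure model. By [5, Proposition 3.1], $x$ and $y$ are connected in $\mathcal D^+$ with probability $\frac14\langle\sigma_x\sigma_y\rangle_c$. By the same proposition and monotonicity, $x$ is connected to distance $k$ with probability at most $Ck^{-1/8}$, for any boundary conditions.

Take $|x-y|=10r$ and apply the upper bound around $y$. It follows that $x$ is connected to distance $4r$ with probability at least $cr^{-1/8}$. Applying the upper bound once more, around $x$, shows that $\mathcal D^+$ crosses $B_{2r}\setminus B_r$ with probability at least $c$.

The set $\mathcal D^+$ is increasing in $(\bar\sigma,-\bar\sigma')$, so it is positively associated and (2) applies to it. Consequently
$$
\langle1_{E_x}\rangle_c\ge cr^{-1/8},\qquad \langle1_{E_x}1_{E_y}\rangle_c\le C(1+|x-y|)^{-1/4}.
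$$
The second bound uses disjoint boxes around $x$ and $y$.

Remove the field in $B_{5r}$ and put $\Phi=r^{-15/8}\sum_{x\in B_{r/2}}1_{E_x}$. Lemma 3(a) gives $\langle\Phi\rangle_0\ge c$ and $\langle\Phi^2\rangle_0\le C$. By Lemma 4(a), $\langle\Phi\rangle\ge c/2$ except with conditional probability $\omega$ given the fields outside $B_{5r}$. On the exceptional event use $\iota(r)\le\iota(5r)$.

Since $D_H=T_c^{-1}\mathbb E\operatorname{Cov}(F,\sigma_0)$, summing (7) over $x$ gives
$$r^2D_H\ge cr^{15/8}\big(I(r)-\omega I(5r)\big).$$
Lemma 5 absorbs the error.

*Proof of the second inequality.* Condition on all face colours and on the spins outside $V=B_{2R}$. With $M$ as in Lemma 3,
$$
\operatorname{Cov}(F,M)=\langle\operatorname{Cov}_V(F,M)\rangle+\operatorname{Cov}(F,\langle M\rangle_V).
$$
The last term is at most $\iota(2R+1)$ times the oscillation of $\langle M\rangle_V$ over boundary spins. These two factors are independent. Its disorder average is therefore at most $CR^2m(R)I(2R+1)=\omega D_H$.

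Write $F$ as the sum of the indicators of $\{F\ge1\}$ and $\{F=2\}$. For either event $A$,
$$
\bar q\sqrt{\log(1/\bar q)}\le C\sqrt{\log\ell}\,\big(\operatorname{Var}_V1_A+\ell^{-10}1_{\bar q>0}\big).
$$
If $\bar q>0$, then $V$ is pivotal. Likewise, $\operatorname{Var}_b1_A$ is at most the indicator that a fixed box of radius $r$ containing $b$ is pivotal. Parts (b) and (c) of Lemma 3 yield
$$
R^2D_H\le CR^{15/8}\sqrt{\log\ell}\,\big[(R/r)^Cp(r)+\ell^{-10}I(2R)\big]+\omega D_H .
$$
Lemma 5 absorbs both errors, and $R/r\le\ell^{3\delta}$. ∎

### E. Response to diagonal connections

**Proposition 7.** For $0\le s\le\frac12$,
$$
D_s\le\ell^{-5/2+C\delta}D_H .\tag{8}
$$
For $\frac14\le s\le\frac12$,
$$
D_s\ge\ell^{-5/2-C\delta}D_H .\tag{9}
$$

*Proof of (8).* Take $r=\ell^{1-\delta}$. A pivotal face at the origin has weak arms to distance $r$, and it makes $B_{2r}$ pivotal.

Remove the field in $B_{2r}$ by Lemma 4(b), with $U=\iota(2r)$. Then condition on the exterior of $B_{2r}$ and use Lemma 3(a). This gives
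$$D_s\le Cr^{-21/8+\delta}I(2r)+\omega D_H.$$
The first inequality in (6) proves (8).

*Proof of (9).* We glue four outer arms to four inner arms, following Kesten's general scheme [23]. Since $21/8>2$, distinct large interfaces rarely come close. This allows the arms to be separated at a single scale.

**Step 1: choice of scale.** Remove the field in $B_N$, where $N=100\ell^{1-\delta}$, and put
$$p_0(n)=\mathbb E\langle F_n^+-F_n^-\rangle_0.$$
Lemma 4(b), with $U=\iota(N)$, compares $p$ and $p_0$ up to a factor four and an error $\omega D_H$. By (6) and Lemma 5,
$$
\ell^{1/8-C\delta}D_H\le p_0(n)\le\ell^3D_H\qquad(\ell^{1-2\delta}\le n\le N).\tag{10}
$$

Write $\pi(n)=\pi(n_0,n)$. Both $p_0$ and $1/\pi$ are increasing, and each varies by at most a fixed power of $\ell$ on the relevant range. The interval $[\ell^{1-2\delta},\ell^{1-\delta}]$ contains at least $c\delta\log\ell$ scales with successive ratio $100$. So it contains an $r$ with
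$$
p_0(20r)\le Kp_0(r),\qquad\pi(r/100)\le K\pi(r),\tag{11}
$$
where $K$ depends only on $\delta$. We shall prove
$$
p_0(n_0)\ge c\,\pi(r)\,p_0(r).\tag{12}
$$

**Step 2: regular configurations.** Let $a\ll b\le r/100$. Call a colouring *$(a,b)$-regular* if no vertex $z\in B_{8r}\setminus B_{r/4}$ has four alternating arms in $\mathbb T$ from $z+B_{2a}$ to $z+\partial B_b$.

In a regular colouring, two disjoint pieces of interface cannot both come within distance $a$ of such a vertex and continue to distance $b$ in both directions. Their four strands would produce four alternating arms.

Cover the region by a grid of mesh $a$ and use the weak-arm bound. The probability of irregularity is at most
$$C(r/a)^2(a/b)^{21/8-\delta}.$$
By Lemma 3(a), this bound holds under $\langle\cdot\rangle_0$ given the exterior of $B_{20r}$. It also holds under $\langle\cdot\rangle_c$ given $B_{r/100}$. It tends to zero with $a/r$ when $b/r$ is fixed.

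Choose a small $\eta_0$, then an integer $N_0=C/\eta_0$ with $C$ large, then $b=r/(100N_0)$, and finally $a=\eta r$ with $\eta$ small. Let $\mathcal R$ be the event that the colouring is both $(\eta_0r,r/100)$-regular and $(a,b)$-regular. By (11), the constants can be chosen depending only on $\delta$ so that
$$
\mathbb E\langle1_{B_r\text{ pivotal}}1_{\mathcal R}\rangle_0\ge\tfrac14p_0(r),\qquad
\langle1_{\text{arms}}1_{\mathcal R}\rangle_c\ge\tfrac12\pi(r).\tag{13}
$$
Here "arms" is the event defining $\pi(r)$.

**Step 3: separation.** Suppose that $B_r$ is pivotal and $\mathcal R$ occurs. Follow each interface entering $B_{8r}$ until it leaves. Let $\nu(t)$ count the entrance points from which the interface reaches $B_t$.

The pieces counted by $\nu(6r)$, stopped on reaching $B_{6r}$, are disjoint. They cross $\partial B_{7r}$ at mutual distances at least $\eta_0r$, by regularity. Thus $\nu(6r)\le N_0$.

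Divide $[4r,6r]$ into intervals of length $4b$. There are more than $N_0$ of them, so the monotone function $\nu$ is constant on one of them, say $[t-2b,t+2b]$.

The box $B_{t+2b}$ is pivotal. Take a plus path and a minus path outside it with alternating ends. Their four end pieces cross the annulus $B_{8r}\setminus B_{t+2b}$. They lie in four distinct clusters of this annulus, because their colours alternate.

Each of these clusters is bounded on its clockwise side by a crossing interface $\Gamma_i$. The four interfaces are distinct. Since $\nu$ is constant, each continues to $B_{t-2b}$.

Reroute each end within its cluster to the vertices alongside $\Gamma_i$. Follow these vertices until they first reach $\partial B_t$, at a point $z_i$. Inside $B_{t+2b}$ the new paths stay next to their own interfaces. By $(a,b)$-regularity, no $\Gamma_j$ with $j\ne i$ comes within distance $a$ of $z_i$ before reaching $B_{t-2b}$.

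Round each $z_i$ to a grid of mesh $a/100$. Let $Q_i$ and $\hat Q_i$ be the boxes of radii $a/50$ and $a/4$ about the rounded point. We have obtained the following event $O$:

> Outside the interior of $B_t$, a plus path joins $Q_1\cap\partial B_t$ to $Q_3\cap\partial B_t$ and avoids $\hat Q_2\cup\hat Q_4$. A minus path joins $Q_2\cap\partial B_t$ to $Q_4\cap\partial B_t$ and avoids $\hat Q_1\cup\hat Q_3$.

The four boxes are in cyclic order. The number of possible choices of $t$ and of the boxes is bounded. By (13), one deterministic choice satisfies $\mathbb E\langle1_O\rangle_0\ge cp_0(r)$.

Apply the same construction outwards to the inner arms. Use the interfaces leaving $B_{r/4}$, bound their number on $\partial B_{3r/8}$, and choose $t'\in[r/2,3r/4]$. We obtain boxes $Q_i'\subset\hat Q_i'$ in cyclic order on $\partial B_{t'}$, and an event $J$ with $\langle1_J\rangle_c\ge c\pi(r)$.

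On $J$, four paths of alternating colours join $B_{n_0}$ to the $Q_i'$ within $B_{t'}$. Each avoids the boxes $\hat Q_j'$ of the opposite colour.

The event $J$ depends only on $B_r$, and $O$ depends only on the exterior of $B_{2r}$. Lemma 3(a) gives
$$\mathbb E\langle1_O1_J\rangle_0\ge c\,\pi(r)\,p_0(r).$$

**Step 4: gluing.** Join each $Q_i$ to a box $Q_i'$ of the same colour, respecting the cyclic order, by a curve in the annulus between $B_{t'}$ and $B_t$. Let $T_i$ be the union of the curve and its two boxes.

Choose the curves and a constant $\gamma>0$ so that the $\gamma r$-neighbourhoods $U_i$ of the $T_i$ are mutually separated topological discs. We also require that $U_i$ leave the annulus only inside $\hat Q_i\cup\hat Q_i'$. After rescaling by $r$, a finite list of shapes suffices.

The event $O\cap J$ is increasing in the spins of $U_1\cup U_3$ and decreasing in those of $U_2\cup U_4$. Condition on everything outside $U_i$ and on the face colours. By FKG and (K6), we can impose a circuit of the appropriate sign around $T_i$ in $U_i$ at the cost of a constant factor. Do this for $i=1,\dots,4$ in turn.

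Each circuit meets both the inner and the outer path of its colour. If $B_{n_0}$ is coloured plus, we obtain a plus cycle. If it is coloured minus, we obtain a minus cycle. These cycles are homologous to the two outer paths closed up through $B_t$, so their intersection number is $\pm1$. Hence $B_{n_0}$ is pivotal, and (12) follows.

Finally, Lemma 1(d), Lemma 4(b), (12), (3) and (10) give
$$
D_s\ge cp(n_0)\ge c\,\pi(r)p_0(r)-\omega D_H\ge\ell^{-21/8+1/8-C\delta}D_H .
$$
This is (9). ∎

### F. The threshold field

*Proof of Theorem 2.* Put $H_+=\ell^{-5/2+C\delta}$ and $H_-=\frac14\ell^{-5/2-C\delta}$, with $C$ from Proposition 7. For small $\delta$, both are at most $\ell^{-2}$.

Along the segment from $(0,\frac12)$ to $(H_+,0)$, the derivative of $\mathbb E\langle F\rangle$ is $L^2(H_+D_H-\frac12D_s)$. It is nonnegative by (8). Thus (1) and Lemma 2 give $H_p\le H_+$.

Along the segment from $(0,\frac12)$ to $(H_-,\frac14)$, the derivative is $L^2(H_-D_H-\frac14D_s)$. It is nonpositive by (9). Lowering $s$ to zero only decreases $F$, so Lemma 2 gives $H_p\ge H_-$.

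Since $\delta$ is arbitrary, $H_p=\ell^{-5/2+o(1)}=\Delta^{20/7+o(1)}$. ∎

## IV. Discussion

Theorem 1 shows that the zero-field critical phase proposed in [1, 7] does not exist in the infinite system, either in the ground state or at positive temperature. The mean cluster mass is finite for every $\Delta>0$. Theorem 2 gives a true multicritical law at the point where the pure clusters are tricritical. Its exponent combines the disorder length and two Ising exponents:
$$
\phi=\frac87\Big(\frac{21}8-\frac18\Big)=\frac{20}7 .
$$

The small size of $H_p$ also shows that zero-field clusters can look critical far beyond the magnetic correlation length.

**Corollary.** There is an absolute $c>0$ with the following property. For every $\delta>0$ and all sufficiently small $\Delta$, at $T=T_c$ and $H=0$,
$$
a(n)\ge c\quad\text{and}\quad b(n)\ge c\qquad\text{for }\ \Delta^{-8/7-\delta}\le n\le\Delta^{-13/7+\delta}.
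$$

*Proof.* At $H=H_p$ we have $u(n)\ge\varepsilon_0$ for all $n$. Otherwise, by continuity, clusters would be finite slightly above $H_p$.

In the stated range, Theorem 2 gives $H_p^2n^2/\Delta^2\to0$. So shifting the mean field in $B_{3n}$ to zero changes $u(n)$ by $o(1)$. Now (K2) removes the boundary condition, and (2) gives the bound on $b(n)$. ∎

Several questions remain outside our results. We have not removed the $o(1)$ in Theorem 2, and that theorem concerns only $T=T_c$. We also do not prove that clusters on the line $H=H_p$ have fractal dimension $91/48$ or are conformally invariant, as simulations indicate [1, 7, 8].
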